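\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\title{Eigensections of arbitrary weight\\ on singular toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $L$ be an ample line bundle with a positive invariant metric on a normal compact toric variety. We determine the $L^p$-norms, the distribution function and the rate of concentration of every normalized eigensection of $L^N$, up to constants independent of $N$ and of the weight. We then give exact asymptotics along arbitrary sequences of weights, describe the scaling limits, and decide when the universal law of Shiffman, Tate and Zelditch holds. On a singular variety there can be a continuum of other laws. The results remove the restriction to rays and to tame sequences from the work of Huckleberry and Sebert.
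\end{abstract}

\tableofcontents

\section{Notation and statement of results}

Throughout, $X$ is a normal compact toric variety of dimension $m\ge1$ for the torus $T=(\C^*)^m$, whose compact form is $T_\R$. The action is lifted to an ample line bundle $L$, with polytope $P\subset\R^m$. We fix a $T_\R$-invariant metric $h$ on $L$ which is \emph{positive}: for each local frame $s$, the function $-\log|s|_h^2$ extends to a strictly plurisubharmonic $C^2$ function in a local embedding of $X$.

Volumes are taken with respect to the measure $\lambda$ of a Hermitian metric $g$, by which we mean a $(1,1)$-form with continuous positive extensions to local embeddings. It need be neither closed nor invariant. The main example is the curvature form of $h$. We call its volume the \emph{Liouville measure}, and normalize it so that the moment map sends it to Lebesgue measure on $P$.

We write $a\sim b$ if $a/b\to1$. We write $a\asymp b$ if $ca\le b\le Ca$ with positive constants depending only on $X,L,h,\lambda$, and use the same notation for quadratic forms.

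\subsubsection*{Weights and the moment map}

On the open orbit write $z=e^{\rho/2+i\theta}$. The eigensections $s_{N,\alpha}\in\Gamma(X,L^N)$ are indexed by $\alpha\in NP\cap\Z^m$, and $|s_{N,\alpha}|_h^2=e^{\ip\alpha\rho-N\psi(\rho)}$ for a convex function $\psi$. Put
\[
\varphi_{N,\alpha}=\frac{s_{N,\alpha}}{\|s_{N,\alpha}\|_{L^2}},\qquad
\Pi_{N,\alpha}=\max_X|\varphi_{N,\alpha}|_h^2,\qquad
D_{N,\alpha}(t)=\lambda\{|\varphi_{N,\alpha}|_h^2>t\}.
\]
The moment map $\mu=\nabla\psi$ and the Hessian $H=\nabla^2\psi$ extend continuously to $X$. For $\xi\in P$ the fiber $M_\xi=\mu^{-1}(\xi)$ is a $T_\R$-orbit, and $H_\xi$ denotes the value of $H$ on it. With $\psi^*$ the Legendre transform, let
\[
f_\xi(\rho)=\psi(\rho)-\ip\xi\rho+\psi^*(\xi),\qquad V(\xi,r)=\lambda\{f_\xi<r\}.
\]
For $\xi=\alpha/N$ we have $|\varphi_{N,\alpha}|^2_h=\Pi_{N,\alpha}e^{-Nf_\xi}$, and hence
\begin{equation}\label{basic}
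\frac1{\Pi_{N,\alpha}}=\int_0^\infty e^{-s}V\Big(\xi,\frac sN\Big)ds,\qquad
D_{N,\alpha}(t)=V\Big(\xi,\frac1N\log\frac{\Pi_{N,\alpha}}t\Big).
\end{equation}

Fix $j_0$ such that $L^{j_0}$ is very ample, and let $A=j_0P\cap\Z^m$. Distances on $X$ are chordal distances in the monomial embedding given by $A$. Our first result holds for every eigensection. It is expressed through
\[
\Theta(\xi,r)=r^{m/2}\det(r+H_\xi)^{1/2}.
\]

\begin{theorem}\label{A}
Let $N\ge1$, $\alpha\in NP\cap\Z^m$ and $\xi=\alpha/N$.
\begin{enumerate}
\item[(a)] We have $\Pi_{N,\alpha}\asymp N^m\det(1+NH_\xi)^{-1/2}$, and $\|\varphi_{N,\alpha}\|_{L^p}\asymp\Pi_{N,\alpha}^{1/2-1/p}$ for $2\le p\le\infty$.
\item[(b)] For $0<t<\Pi_{N,\alpha}$ we have $D_{N,\alpha}(t)\asymp\Theta(\xi,r)$, where $r$ is the smaller of $1$ and $N^{-1}\log(\Pi_{N,\alpha}/t)$.
\item[(c)] The measure $|\varphi_{N,\alpha}|_h^2d\lambda$ gives mass at most $Ce^{-cR^2}$ to the set where $\dist(\cdot,M_\xi)\ge R/\sqrt N$. If $\lambda$ is $T_\R$-invariant, its $1$-Wasserstein distance from the invariant probability measure on $M_\xi$ is $\asymp N^{-1/2}$.
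\end{enumerate}
In (a) and (b), $H_\xi$ may be replaced by the covariance matrix of the distribution of maximal entropy on $A$ with mean $j_0\xi$. Thus all orders of magnitude are determined by the polytope.
\end{theorem}

\subsubsection*{Sequences of eigensections}

Since $P$ is compact, exact asymptotics need only be found for sequences with $\alpha/N\to\xi$. We make no assumption on the speed or direction of approach.

Let $\xi$ lie in the relative interior of a face $F$ of dimension $k$, and put $d=m-k$. Move a vertex of $F$ to the origin and choose lattice coordinates in which $F$ spans $\R^k\times0$. We write $\rho=(\rho',\rho'')$ accordingly. The cone generated by $P-\xi$ is $\R^k\times\sigma$, with $\sigma\subset\R^d$ pointed. Let $\U$ be the minimal generating set of the semigroup $\sigma\cap\Z^d$. A \emph{basis} is a subset $I\subset\U$ which is a basis of $\R^d$, and $y^I$ stands for $\prod_{u\in I}y_u$.

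In \S\ref{local} we read off from $h$ and $\lambda$ along $M_\xi$ a positive definite form $Q$ on $\R^k$ and numbers $c_u,b_I>0$. Put $y_u=c_u|z^u|^2=c_ue^{\ip u{\rho''}}$, and for $\xi_1$ near $\xi$ let $q_u(\xi_1)$ be the value of $y_u$ on $M_{\xi_1}$. With
\[
\ell(y,q)=y-q-q\log(y/q),\qquad \ell(y,0)=y,
\]
the \emph{flat model} at $\xi$ is
\[
f^\flat_q(\rho)=\tfrac12Q(\rho')+\sum_{u\in\U}\ell(y_u,q_u),\qquad d\lambda^\flat=\sum_Ib_I\,y^I\,d\rho .
\]

\begin{theorem}\label{B}
If $\xi_n\to\xi$ in $P$ and $0<r_n\to0$, then
\[
V(\xi_n,r_n)\sim\lambda^\flat\{f^\flat_{q(\xi_n)}<r_n\}.
\]
If $N\to\infty$ and $\alpha_N/N\to\xi$, then with $q=q(\alpha_N/N)$ and $\Pi_N=\Pi_{N,\alpha_N}$,
\[
\Pi_N^{-1}\sim\int e^{-Nf_q^\flat}d\lambda^\flat,\qquad
D_{N,\alpha_N}(t_N)\sim\lambda^\flat\{Nf^\flat_q<\log(\Pi_N/t_N)\}
\]
whenever $0<\log(\Pi_N/t_N)=o(N)$.
\end{theorem}

The remaining levels are elementary: if $r_n\to r>0$, then $V(\xi_n,r_n)\to V(\xi,r)$, because $f_{\xi_n}\to f_\xi$ pointwise and the positive level sets of $f_\xi$ are null.

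The model degenerates as $N\to\infty$, and its degenerations give the scaling limits.

\begin{theorem}\label{C}
Every sequence of eigensections with $N\to\infty$ has a subsequence along which, for all $s>0$,
\[
\Pi_{N,\alpha}\,D_{N,\alpha}(\Pi_{N,\alpha}e^{-s})\longrightarrow W(s)\Big/\int_0^\infty e^{-\tau}W(\tau)\,d\tau,
\]
where
\begin{equation}\label{law}
W(s)=\sum_\Delta\int_{\{\frac12|x|^2+\Phi_\Delta(w)-\ip\beta w+\Phi_\Delta^*(\beta)<s\}}J_\Delta(w)\,dx\,dw .
\end{equation}
Here $(x,w)\in\R^l\times\R^{m-l}$ for some $l$, and $\beta\in\Z^{m-l}$. The finitely many $\Phi_\Delta$ are exponential sums with positive coefficients, whose exponents are integral and span $\R^{m-l}$. The density $J_\Delta$ is a positive combination of the exponentials occurring in $\det\nabla^2\Phi_\Delta$.

For the Liouville measure, $J_\Delta=\det\nabla^2\Phi_\Delta$. In that case the limit has the universal form $s^\kappa/\Gamma(\kappa+1)$ if and only if $\beta=0$ and the exponents of each $\Phi_\Delta$ lie in an affine hyperplane missing the origin. Then $\kappa=m-l/2$.
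\end{theorem}

The data $l,\beta,\Phi_\Delta$ are constructed in \S\ref{degen}.

Now suppose that the sequence approximates a ray, $\alpha_N=N\xi+O(1)$. The component $\alpha_N''\in\sigma\cap\Z^d$ takes finitely many values. The sequence is \emph{tame} in the sense of \cite{HS} if $\alpha_N''=0$ for large $N$. Let $\Delta$ run over the compact facets of $\conv(\U)+\sigma$. Let $\nu_\Delta$ be the linear form equal to $1$ on $\Delta$, and put $\nu=\min_\Delta\nu_\Delta$. (If $d=0$ there is one $\Delta$, with $\nu_\Delta=0$, and the volume below is $1$.)

\begin{theorem}\label{D}
Let $\alpha_N=N\xi+O(1)$ with $\alpha_N''=\beta$ constant, and let $\kappa=d+k/2$. Then $N^{-\kappa}\Pi_{N,\alpha_N}$ has a finite positive limit, and for each $t>0$
\[
D_{N,\alpha_N}(t)\sim\Big(\frac{\log N}N\Big)^\kappa\sum_\Delta a_\Delta\big(\kappa+\nu(\beta)-\nu_\Delta(\beta)\big)_+^\kappa .
\]
The constants $a_\Delta>0$ do not depend on $\beta$ or $t$. For the Liouville measure
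\[
a_\Delta=\frac{(2\pi)^{k/2}\sqrt{\det Q}}{\Gamma(\kappa+1)}\,d!\,\vol\conv(0,\Delta),
\]
and the scaling limit has the universal form exactly when the sequence is tame.
\end{theorem}

\subsubsection*{Previous results}

Shiffman, Tate and Zelditch \cite{STZ} treat smooth $X$ with a Fubini--Study metric. They find the $L^p$-norms, the tails and the universal scaling law for interior rays and for multiples of a lattice point. Burns, Guillemin and Wang \cite{BGW} treat the metric given by symplectic reduction. For smooth $X$ and any invariant positive metric, Song and Zelditch \cite{SZ} obtain asymptotics of $\Pi_{N,\alpha}$ for all weights, using Bargmann--Fock models near $\partial P$. The flat model above is a singular version of theirs. They also estimate the remainder, which is not done here.

The closest work is that of Huckleberry and Sebert \cite{HS}, who allow singular $X$. For sequences approximating a ray they prove weak convergence to the measure on $M_\xi$. For tame sequences they show that $\Pi_{N,\alpha_N}$ has order $N^\kappa$ and that the tails have order $(\log N/N)^\kappa$. The scaling limit of tame sequences is deferred there to \cite{S}. For the other sequences along a ray, Theorem 1.3 of \cite{HS} states only that the tail is at most that of a tame sequence. Theorem \ref{D} gives the exact ratio in the limit, and it is at most $1$. The inequality itself can fail for all large $N$ (see \S\ref{examples}). Berger \cite{B} extends the convergence statements of \cite{HS}, again along rays, to the fibers of quotients by more general torus actions.

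We use the product chart of \cite{HS}. The splitting of the model into cells is the familiar degeneration of a toric variety along a regular subdivision \cite{GKZ}, and the use of Newton polyhedra for Laplace-type integrals goes back to Varchenko \cite{V}. The sign argument in Proposition \ref{indep} is of the kind used for scaled projections in \cite{St}.

\section{Preparation on toric varieties}

For the standard facts on toric varieties see \cite{F}. The complement of the open orbit is $\lambda$-null, and we identify $\lambda$ with its image on $\R^m$ under $z\mapsto\rho$.

We shall use the following observation. If a germ of $X$ is embedded in a manifold of minimal dimension, any other local embedding extends to an immersion of that manifold. So all our metrics have positive extensions to any minimal embedding. By compactness, any two of the associated forms are comparable on the regular part of $X$.

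\subsection{The product chart}\label{local}

Keep the notation attached to $\xi$ and $F$. The affine chart of $F$ is the product of $(\C^*)^k$ and the toric variety of $\sigma\cap\Z^d$. The functions $z_u=z^u$ embed it in $Z=(\C^*)^k\times\C^\U$, and the embedding is minimal along $(\C^*)^k\times0$. On the first factor we use the coordinates $\log z'$.

The section of weight $0$ is a frame of $L$ on this chart. Hence $\psi$ extends to a strictly plurisubharmonic $C^2$ function $\Psi$ near each point of $(\C^*)^k\times 0$ in $Z$. By averaging we make $\Psi$ invariant under the isotropy group $(S^1)^d$. For $v\in\R^m$, the holomorphic vector field $\sum v_iz_i\partial/\partial z_i$ has components $(v',(\ip u{v''}z_u)_u)$ in $Z$. The derivative of $\Psi$ along it is $\ip\mu v$, and the Levi form of $\Psi$ on it is $H(v,v)$. This shows that $\mu$ and $H$ are continuous on $X$.

On the orbit belonging to $F$, the map $\mu$ is the gradient of a strictly convex function at bounded distance from the support function of $F$. It therefore maps this orbit, modulo $T_\R$, bijectively onto the relative interior of $F$. So $\mu$ induces a homeomorphism $X/T_\R\to P$. The function $\psi^*$ is finite, convex and lower semicontinuous on the polytope $P$, hence continuous \cite[Theorem 10.2]{R}. Thus $f_\xi(\rho)$ is continuous in $\xi\in P$.

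Let $x_\xi=(e^{\rho'_\xi/2},0)$ be the positive real point of $M_\xi$. The weights $u$ are nonzero and distinct, and no two of them add up to $0$. By invariance, the Levi form of $\Psi$ at $x_\xi$ is therefore
\[
Q\oplus\sum_uc_u|dz_u|^2,
\]
and the derivatives $\partial^2\Psi/\partial z_u\partial z_{u'}$ vanish there. This defines $Q$ and the $c_u>0$.

\begin{lemma}\label{freeze}
There are $b_I>0$ such that the following hold as a point of $X$ tends to $M_\xi$.
\begin{enumerate}
\item[(i)] $H=(1+o(1))\big(Q\oplus\sum_uy_u\,u\otimes u\big)$ as quadratic forms.
\item[(ii)] $d\lambda=(1+o(1))\,d\lambda^\flat$. For the Liouville measure, $b_I=\det Q\,(\det I)^2$.
\item[(iii)] If $E\subset\R^d$ is spanned by elements of $\U$ and $S=\sum_{u\notin E}y_u$, then
\[
\mu''\equiv\sum_{u\notin E}y_uu+o(S)\pmod E,\qquad \psi=\psi_E+S+o(S),
\]
where $\psi_E$ does not change when $\rho''$ is translated by $E^\perp$.
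\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (iii) it suffices to consider nonnegative real points near $x_\xi$. Part (i) is the continuity of the Levi form.

For (ii), extend $g$ to a neighborhood of $M_\xi$ in $Z$. Up to a constant, the density of $\lambda$ with respect to $d\rho\,d\theta$ is the squared length of
\[
\bigwedge_{i=1}^mz_i\frac\partial{\partial z_i}=\Big(\bigwedge_{i=1}^kz_i\frac\partial{\partial z_i}\Big)\wedge\sum_I(\det I)\,z^I\bigwedge_{u\in I}\frac\partial{\partial z_u}.
\]
At the cost of a factor $1+o(1)$, replace $g$ by its value at the point of $M_\xi$ with the same $\theta'$. Averaging over $\theta''$ removes the cross terms between bases with different sums $\sum_{u\in I}u$. Bases with the same sum have the same $z^I$ on $X$, and their multivectors are linearly independent. After averaging over $\theta'$ we thus have a combination of the $y^I$ in which all coefficients can be taken positive. For the Liouville measure the density is $\det H$, and we use (i) and the Cauchy--Binet formula.

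For (iii), let $z_*=(z_u)_{u\notin E}$. The subtorus of $(S^1)^d$ with Lie algebra $E^\perp$ fixes the other coordinates and acts on $z_*$ with nonzero weights. So the first derivatives of $\Psi$ in $z_*$ vanish on $\{z_*=0\}$. By continuity of the second derivatives,
\[
\frac{\partial\Psi}{\partial z_u}=c_u\bar z_u+o(|z_*|)\quad(u\notin E),\qquad \Psi=\Psi|_{z_*=0}+S+o(S).
\]
These give both assertions.
\end{proof}

\subsection{Comparison with the Fubini--Study metric}

For $a\in A$ let $p_a=e^{\ip a\rho}/\sum_{b\in A}e^{\ip b\rho}$. These functions extend continuously to $X$, and $p_a^\xi$ denotes the value on $M_\xi$. The Hessian of $\log\sum_be^{\ip b\rho}$ is the covariance matrix
\[
H_0=\tfrac12\sum_{a,b}p_ap_b\,(a-b)\otimes(a-b).
\]
By the observation at the start of this section,
\begin{equation}\label{compare}
H\asymp H_0,\qquad d\lambda\asymp\det H_0\,d\rho .
\end{equation}
For $\xi$ in the interior of $P$, let $\rho_\xi$ solve $\nabla\psi(\rho_\xi)=\xi$. Taylor's formula gives
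\begin{equation}\label{taylor}
f_\xi(\rho_\xi+v)=\int_0^1(1-s)\,H(\rho_\xi+sv)(v,v)\,ds .
\end{equation}
With $H_0$ in place of $H$ the integral equals
\begin{equation}\label{KL}
\log\sum_ap_a^\xi e^{\ip av}-\sum_ap_a^\xi\ip av=\sum_a\ell(p_a,p_a^\xi).
\end{equation}
Note that $\ell(y,q)\ge(\sqrt y-\sqrt q)^2$. By continuity in $\xi$ we obtain, for all $\xi\in P$,
\begin{equation}\label{hell}
f_\xi\asymp\sum_a\ell(p_a,p_a^\xi)\ge\sum_a\Big(\sqrt{p_a}-\sqrt{p_a^\xi}\Big)^2=\dist(\cdot,M_\xi)^2 .
\end{equation}
The last equality holds because the nearest point of $M_\xi$ is the one with the same $\theta$.

\begin{proposition}\label{indep}
If $h$ and $\tilde h$ are positive invariant metrics, then $\rho_\xi-\tilde\rho_\xi$ is bounded on the interior of $P$. Consequently $H_\xi$ and $\tilde H_\xi$ are comparable, uniformly on $P$.
\end{proposition}

\begin{proof}
Suppose that $v_n=\rho_{\xi_n}-\tilde\rho_{\xi_n}$ is unbounded, with $\xi_n\to\xi$. In the chart at $\xi$ the components $v_n'$ converge. Pass to a subsequence along which $|v_n|\to\infty$ and each $\ip u{v_n''}$ is bounded or tends to $\pm\infty$. Let $E\ne\R^d$ be spanned by the $u$ for which it is bounded.

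The projections of $v_n''$ to $E$ are bounded. So the projection $w$ to $E^\perp$ of one sufficiently late $v_n''$ has the property that $\ip uw$ has the sign of $\lim\ip u{v_n''}$ for all $u\notin E$. Both moment maps take the value $\xi_n$ at their respective points. Lemma \ref{freeze}(iii) thus gives
\[
\sum_{u\notin E}(y_u-\tilde y_u)\ip uw=o\Big(\sum_{u\notin E}(y_u+\tilde y_u)\Big).
\]
But $y_u/\tilde y_u$ tends to $\infty$ if $\ip uw>0$ and to $0$ if $\ip uw<0$. Each term on the left is therefore at least a positive constant times $y_u+\tilde y_u$, a contradiction.

A bounded translation of $\rho$ changes the $p_a$, and hence $H_0$, by bounded factors. The last assertion follows from \eqref{compare} and continuity.
\end{proof}

We also record two elementary estimates. Let $y_u$ be positive multiples of $e^{\ip u\rho}$, where $u$ runs over a fixed finite spanning set, and let $q_u\ge0$. The Cauchy--Binet formula gives
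\begin{equation}\label{CB}
\begin{gathered}
\det\Big(\sum_uy_u\,u\otimes u\Big)=\sum_I(\det I)^2y^I,\\
\det\Big(r+\sum_uq_u\,u\otimes u\Big)\asymp\sum_I\prod_{u\in I}(r+q_u).
\end{gathered}
\end{equation}
For a basis $I$ we have $y^Id\rho=|\det I|^{-1}\prod_{u\in I}dy_u$, and therefore
\begin{equation}\label{box}
\int_{\{|\sqrt{y_u}-\sqrt{q_u}|<\sqrt r\ \text{for }u\in I\}}y^I\,d\rho\le C\prod_{u\in I}\sqrt{r(r+q_u)} .
\end{equation}

\section{Volumes of sublevel sets}

\subsection{The uniform estimate}

Directly from its definition, $\Theta$ satisfies
\begin{equation}\label{doubling}
s^{m/2}\Theta(\xi,r)\le\Theta(\xi,sr)\le s^m\Theta(\xi,r)\qquad(s\ge1).
\end{equation}

\begin{proposition}\label{uniform}
For all $\xi\in P$ and $r>0$, both $V(\xi,r)$ and $\lambda\{\dist(\cdot,M_\xi)^2<r\}$ are at most $C\Theta(\xi,r)$. For $r\le1$ we have $V(\xi,r)\ge c\,\Theta(\xi,r)$.
\end{proposition}

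\begin{proof}
Choose $a_0$ with $p_{a_0}^\xi$ maximal. In this proof $u$ runs over the nonzero vectors $a-a_0$. Put $y_u=p_a/p_{a_0}=e^{\ip u\rho}$, let $q_u\le1$ be its value on $M_\xi$, and let $B(y)=\sum y_u\,u\otimes u$. Then $p_{a_0}^2B(y)\le H_0\le B(y)$. Wherever the $y_u$ are bounded, \eqref{compare} gives $H\asymp B(y)$ and $d\lambda\asymp\det B(y)\,d\rho$. In particular $H_\xi\asymp B(q)$.

\emph{Upper bounds.} We may assume that $r$ is small, since $\lambda(X)<\infty$ and $\Theta\ge r^m$. If $\dist(\cdot,M_\xi)^2<r$, then $p_{a_0}\ge c$ and $|\sqrt{y_u}-\sqrt{q_u}|\le C\sqrt r$. The bound for this set follows from \eqref{CB} and \eqref{box}. The bound for $V$ then follows from \eqref{hell} and \eqref{doubling}.

\emph{Lower bound.} First let $\xi$ be interior, so that $y_u=q_ue^{\ip uv}$ at $\rho_\xi+v$. Replace $a$ by $a-a_0$ in \eqref{KL}, and use $\log x\le x-1$ and $p^\xi_a\le q_u$. This gives $f_\xi\le C\sum_u\ell(y_u,q_u)$.

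Let $E$ be spanned by the $u$ with $q_u\ge r$, and consider the polyhedron
\[
\{v\in E^\perp:\ q_ue^{\ip uv}\le r\text{ for all }u\notin E\}.
\]
It contains $0$ and contains no line. The linear function $\sum_{u\notin E}q_u\ip uv$ is bounded above on it, so it attains a nonnegative maximum at a vertex $v^*$. Put $y^*_u=q_ue^{\ip u{v^*}}$. Then $y_u^*=q_u$ for $u\in E$, while $y^*_u,q_u\le r$ for $u\notin E$. Hence $|y_u^*-q_u|\le r$ for all $u$, and
\[
\sum_u\ell(y_u^*,q_u)=\sum_{u\notin E}(y_u^*-q_u)-\sum_{u\notin E}q_u\ip u{v^*}\le|A|\,r .
\]
Since $v^*$ is a vertex, the $u$ with $y_u^*\ge r$ span $\R^m$. Thus $B^*=B(y^*)\ge cr$, and $B^*\asymp r+B^*\asymp r+H_\xi$.

On the ellipsoid $\mathcal E=\{w:B^*(w,w)\le r\}$ we have $|w|\le C$. The identity
\[
\ell(ye^t,q)=\ell(y,q)+(y-q)t+y(e^t-1-t)
\]
shows that $f_\xi<C_1r$ on $\rho_\xi+v^*+\mathcal E$. On this set $y_u\asymp y_u^*\le1$, so
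\[
V(\xi,C_1r)\ge c\det B^*\cdot\vol\mathcal E\asymp r^{m/2}(\det B^*)^{1/2}\asymp\Theta(\xi,r).
\]
If $\xi\in\partial P$, let interior points $\xi_1$ tend to $\xi$. By Fatou's lemma $V(\xi,2C_1r)\ge\limsup V(\xi_1,C_1r)\ge c\,\Theta(\xi,r)$. Now apply \eqref{doubling}.
\end{proof}

\subsection{Reduction to the flat model}

For the rest of this section $\xi_n\to\xi$ and $0<r_n\to0$. We use the chart at $\xi$ and write $q_u=q_u(\xi_n)$. Let $\rho_n'$ be the value of $\rho'$ on $M_{\xi_n}$, and put $V_n^\flat(r)=\lambda^\flat\{f_q^\flat<r\}$.

\begin{lemma}\label{sandwich}
For $0<\varepsilon<1$ there is a neighborhood $U$ of $M_\xi$ on which, for large $n$, $f_{\xi_n}(\rho)$ lies between $(1\pm\varepsilon)f_q^\flat(\rho'-\rho_n',\rho'')$. For fixed $s>0$ and large $n$,
\[
(1-\varepsilon)V_n^\flat\Big(\frac{sr_n}{1+\varepsilon}\Big)\le V(\xi_n,sr_n)\le(1+\varepsilon)V_n^\flat\Big(\frac{sr_n}{1-\varepsilon}\Big).
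\]
\end{lemma}

\begin{proof}
Take $U=\{|\rho'-\rho_\xi'|<\delta,\ \sum y_u<\delta\}$, with $\delta$ so small that the errors in Lemma \ref{freeze}(i) and (ii) are at most $\varepsilon$. This set is convex in $\rho$. For interior $\xi_n$, compare \eqref{taylor} with the same formula for $\frac12Q(\rho')+\sum y_u$, which yields the translated $f^\flat_q$. For $\xi_n\in\partial P$ pass to the limit. By \eqref{hell} and $\ell(y,q)\ge(\sqrt y-\sqrt q)^2$, the sublevel sets in question lie in $U$ for large $n$.
\end{proof}

\subsection{Degeneration of the model}\label{degen}

Put $\gamma_u=q_u/r_n$, and pass to a subsequence with $\gamma_u\to\gamma_u^\infty\in[0,\infty]$. Call $u$ \emph{large} if $\gamma_u^\infty=\infty$. Let $E$ be the span of the large $u$, and put
\[
j=\dim E,\qquad l=k+j,\qquad d'=d-j=m-l .
\]
Choose lattice coordinates with $E=\R^j\times0$, and let $\bar u\in\Z^{d'}$ be the last $d'$ coordinates of $u$. A \emph{reduced basis} is a subset of $\U'=\U\setminus E$ whose image is a basis of $\R^{d'}$. Define
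\[
\beta=\sum_{u\in\U'}\gamma_u^\infty\bar u,\qquad B_n=\sum_{u\in \U\cap E}\gamma_u\,u\otimes u,\qquad
\mathcal N_n=r_n^{d+k/2}(\det Q\det B_n)^{1/2}.
\]
Here $B_n$ is a form on $\R^j$, and its least eigenvalue tends to infinity.

The $u$ with $q_u>0$ are those in some face of $\sigma$. For large $n$ this face contains $\U\cap E$. We can choose $\rho_n''\in\R^d$ with $y_u(\rho_n'')=q_u$ on the face and $y_u(\rho_n'')\le r_n/n$ off it. For $w\in\R^{d'}$ and $u\in\U'$ put
\[
\hat y_u(w)=y_u\big(\rho_n''+(0,w)\big)/r_n,\qquad G_n(w)=\sum_{u\in\U'}\ell(\hat y_u(w),\gamma_u).
\]
Then $\hat y_u(0)\to\gamma_u^\infty$ and $G_n(0)\to0$.

\begin{proposition}\label{limit}
Along a further subsequence there are subsets $\Delta\subset\U'$, called cells, each containing a reduced basis, and points $w_{\Delta,n}$, with the following properties.
\begin{enumerate}
\item[(i)] $\hat y_u(w_{\Delta,n})$ tends to some $c_{\Delta,u}\in(0,\infty)$ if $u\in\Delta$, and to $0$ otherwise. With $\Phi_\Delta(w)=\sum_{u\in\Delta}c_{\Delta,u}e^{\ip{\bar u}w}$ and some $\delta_\Delta\in(-\infty,\infty]$,
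\[
G_n(w_{\Delta,n}+w)\to\Phi_\Delta(w)-\ip\beta w+\delta_\Delta .
\]
\item[(ii)] Both $V(\xi_n,sr_n)/\mathcal N_n$ and $V^\flat_n(sr_n)/\mathcal N_n$ are at most $C(1+s)^m$. They converge, locally uniformly in $s>0$, to the continuous function
\[
W(s)=\sum_\Delta\int_{\{\frac12|x|^2+\Phi_\Delta(w)-\ip\beta w+\delta_\Delta<s\}}J_\Delta(w)\,dx\,dw,
\]
with $J_\Delta$ as in Theorem \ref{C}.
\item[(iii)] With the sum taken over reduced bases, and constants independent of $s$,
\[
W(s)\asymp s^{m/2}\Big(\sum_I\prod_{u\in I}(s+\gamma_u^\infty)\Big)^{1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: negligible bases.} By \eqref{box}, the term of $\lambda^\flat$ belonging to a basis $I$ gives $\{f_q^\flat<sr_n\}$ mass at most
\[
C(1+s)^m\,r_n^{d+k/2}\prod_{u\in I}(1+\gamma_u)^{1/2}.
\]
The large elements of $I$ can be completed to a basis of $E$ by other large elements. By \eqref{CB}, the product is thus $O((\det B_n)^{1/2})$. It is $o((\det B_n)^{1/2})$ if $I$ has fewer than $j$ large elements. This bounds $V_n^\flat$ as claimed, and lets us discard the bases with $|I\cap E|<j$.

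The same count, with Lemma \ref{freeze}(i) and \eqref{CB}, shows that for fixed $s$ and large $n$
\begin{equation}\label{theta}
\Theta(\xi_n,sr_n)\asymp\mathcal N_n\,s^{m/2}\Big(\sum_{I\text{ reduced}}\ \prod_{u\in I}(s+\gamma_u^\infty)\Big)^{1/2}.
\end{equation}
Taking $s=1$ and using Proposition \ref{uniform} and \eqref{doubling}, we get the bound for $V$. (The bounds in (ii) may depend on the finite limits $\gamma_u^\infty$.)

\emph{Step 2: the Gaussian variables.} Write $\rho''=\rho_n''+(v,w)$ and
\[
x=\big(r_n^{-1/2}Q^{1/2}\rho',\ B_n^{1/2}v\big)\in\R^l .
\]
On $\{f_q^\flat<sr_n\}$ we have $|e^{\ip uv/2}-1|\le\sqrt{s/\gamma_u}$ for each large $u$, so $v\to0$ uniformly. Consequently
\[
\sum_{u\in E}\ell(y_u,q_u)/r_n=(\tfrac12+o(1))B_n(v,v).
\]
It follows that $x$ and the $\hat y_u(w)$, $u\in\U'$, are bounded on this set. On any region where they are bounded, $v\to0$ and
\[
f_q^\flat/r_n=\tfrac12|x|^2+G_n(w)+o(1)
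\]
uniformly. Each remaining basis is the union of a basis $I_1$ of $E$ and a reduced basis $I$. On such a region, their total contribution to $\lambda^\flat$ is
\[
(1+o(1))\,\mathcal N_n\sum_{I}b_{I,n}\,\hat y^I(w)\,dx\,dw,\qquad
b_{I,n}=\frac{\sum_{I_1}b_{I_1\cup I}\,\gamma^{I_1}}{\det Q\,\det B_n}.
\]
By \eqref{CB} the $b_{I,n}$ lie between positive constants, and we may assume that they converge. For the Liouville measure they equal $(\det\bar I)^2$.

\emph{Step 3: the cells.} For each reduced basis $I$ let $w_{I,n}$ be the point where $\hat y_u=1$ for all $u\in I$. Pass to a subsequence along which all $\hat y_u(w_{I,n})$ and $G_n(w_{I,n})$ converge in $[0,\infty]$. Call $I$ admissible if the limits of the $\hat y_u(w_{I,n})$ are all finite. Its cell $\Delta\supset I$ then consists of the $u$ for which the limit is positive.

If $I'\subset\Delta$ is another reduced basis, then $w_{I',n}-w_{I,n}$ converges. So $I'$ is admissible and has the same cell. Thus the admissible bases are partitioned by the cells containing them. Let $w_{\Delta,n}$ be one of the $w_{I,n}$ with $I\subset\Delta$, or any sequence differing from it by a convergent one. Then (i) follows from
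\[
G_n(w_0+w)=G_n(w_0)+\sum_{u\in\U'}\hat y_u(w_0)\big(e^{\ip{\bar u}w}-1\big)-\sum_{u\in\U'}\gamma_u\ip{\bar u}w .
\]

\emph{Step 4: the limit.} In the integral belonging to $I$, translate $w$ by $w_{\Delta,n}$ if $I$ lies in a cell $\Delta$, and by $w_{I,n}$ otherwise. The density becomes a convergent multiple of $\prod_{u\in I}e^{\ip{\bar u}w}$. The domain lies in a fixed set of the form $\{|x|\le C,\ \ip{\bar u}w\le C\text{ for }u\in I\}$, on which this function is integrable.

If $I$ is not admissible, every fixed point eventually leaves the domain, since the $\hat y_u$ are bounded there. If $I\subset\Delta$, the indicator function of the domain converges almost everywhere to that of the set in (ii), because the level sets of a nonconstant real analytic function are null. Dominated convergence gives $V_n^\flat(sr_n)/\mathcal N_n\to W(s)$ with
\[
J_\Delta(w)=\sum_{I\subset\Delta}\big(\lim_nb_{I,n}\big)\prod_{u\in I}c_{\Delta,u}e^{\ip{\bar u}w}.
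\]
For the Liouville measure this is $\det\nabla^2\Phi_\Delta$, by \eqref{CB}.

Since the level sets are null, $W$ is continuous. Lemma \ref{sandwich} then gives the same limit for $V$, and monotonicity makes the convergence locally uniform. Finally, (iii) follows from \eqref{theta} and Proposition \ref{uniform}.
\end{proof}

At the scale $1/N$, integrality of the weights determines the constants $\delta_\Delta$.

\begin{proposition}\label{integral}
Suppose that $r_n=1/N_n$ and $\xi_n=\alpha_n/N_n$ with $\alpha_n\in\Z^m$. Then $\beta$ equals the vector $\bar\alpha_n$ of the last $d'$ coordinates of $\alpha_n$ for large $n$, and
\[
\delta_\Delta=\lim_n\Big(-\sum_{u\in\U'}\hat y_u(0)-\ip\beta{w_{\Delta,n}}\Big)=\Phi_\Delta^*(\beta).
\]
\end{proposition}

\begin{proof}
Lemma \ref{freeze}(iii) on $M_{\xi_n}$ gives $\bar\alpha_n=\sum_{u\in\U'}\gamma_u\bar u+o(1)\to\beta$. Since $\bar\alpha_n$ is integral, it is eventually equal to $\beta$.

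Let $F_n(w)=N_nf_{\xi_n}(\rho_n',\rho_n''+(0,w))$. At $w=0$ and at $w=w_{\Delta,n}$ the $\hat y_u$ are bounded, so the corresponding points of $X$ tend to $M_\xi$. By Lemma \ref{sandwich}, $F_n=(1+o(1))G_n$ at these points. Hence $F_n(0)\to0$ and $F_n(w_{\Delta,n})\to\Phi_\Delta(0)+\delta_\Delta$. On the other hand, the expansion of $\psi$ in Lemma \ref{freeze}(iii) gives
\[
F_n(w_{\Delta,n})-F_n(0)=\sum_{u\in\U'}\big(\hat y_u(w_{\Delta,n})-\hat y_u(0)\big)-\ip\beta{w_{\Delta,n}}+o(1).
\]
This proves the first formula for $\delta_\Delta$.

For $u\in\Delta$, the bounded quantity $\hat y_u(0)$ equals $(1+o(1))c_{\Delta,u}e^{-\ip{\bar u}{w_{\Delta,n}}}$. Thus $\sum\hat y_u(0)\ge\Phi_\Delta(-w_{\Delta,n})-o(1)$, and so $\delta_\Delta\le\Phi_\Delta^*(\beta)$. The opposite inequality follows from $G_n\ge0$ and Proposition \ref{limit}(i).
\end{proof}

\section{Proofs of the main results}

\subsection{Norms, tails and convergence of measures}

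\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{uniform} and \eqref{doubling} give
\begin{equation}\label{laplace}
\int_Xe^{-\tau f_\xi}d\lambda=\int_0^\infty e^{-s}V(\xi,s/\tau)\,ds\asymp\Theta(\xi,1/\tau)\qquad(\tau\ge\tfrac12).
\end{equation}
Taking $\tau=N$ gives the estimate for $\Pi=\Pi_{N,\alpha}$. Taking $\tau=Np/2$ shows that $\|\varphi_{N,\alpha}\|_{L^p}^p$ lies between $c(2/p)^m\Pi^{p/2-1}$ and $C\Pi^{p/2-1}$. This proves (a). Part (b) follows from \eqref{basic} and Proposition \ref{uniform}.

By \eqref{hell}, the mass of the set in (c) is at most $e^{-cR^2}\Pi\int e^{-Nf_\xi/2}d\lambda$, and \eqref{laplace} bounds this by $Ce^{-cR^2}$. Suppose that $\lambda$ is invariant. The Wasserstein distance is the supremum of the differences of the integrals of $1$-Lipschitz functions, and these may be averaged over $T_\R$. So it equals
\[
\int_X\dist(\cdot,M_\xi)\,|\varphi_{N,\alpha}|_h^2\,d\lambda,
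\]
which is at most $C/\sqrt N$ by what was just shown. By Proposition \ref{uniform} and \eqref{doubling}, the set $\{\dist(\cdot,M_\xi)<\varepsilon/\sqrt N\}$ has mass at most $C\,\Pi\,\Theta(\xi,\varepsilon^2/N)\le C\varepsilon^m$ for $\varepsilon\le1$. A small fixed $\varepsilon$ gives the lower bound.

For the last assertion apply Proposition \ref{indep} to the metric with potential $j_0^{-1}\log\sum_ae^{\ip a\rho}$. For this metric $(p_a^\xi)$ is the distribution of maximal entropy with mean $j_0\xi$, and the Hessian is $H_0/j_0$.
\end{proof}

\subsection{Arbitrary sequences}

\begin{proof}[Proof of Theorem \ref{B}]
Every subsequence has a further subsequence to which Proposition \ref{limit} applies. Along it, $V(\xi_n,r_n)$ and $V_n^\flat(r_n)$ are both asymptotic to $\mathcal N_nW(1)$, and $W(1)>0$ by (iii). This proves the first assertion.

Now take $r_n=1/N$. By \eqref{basic} and dominated convergence, both $\Pi_N^{-1}$ and $\int e^{-Nf_q^\flat}d\lambda^\flat$ are asymptotic to $\mathcal N_n\int_0^\infty e^{-s}W(s)\,ds$. The formula for $D_{N,\alpha_N}$ follows from \eqref{basic} and the first assertion.
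\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Pass to a subsequence with $\alpha/N$ convergent, and take $r_n=1/N$. The limit formula follows from \eqref{basic} and Propositions \ref{limit} and \ref{integral}. It remains to decide, for the Liouville measure, when $W$ is a multiple of a power of $s$. If $d'=0$, it is a multiple of $s^{m/2}$ and the conditions are empty. So let $d'>0$.

Suppose that $\beta=0$, and that for each cell there is $\nu_\Delta$ with $\ip{\bar u}{\nu_\Delta}=1$ for all $u\in\Delta$. Translation by $(\log s)\nu_\Delta$ multiplies $\Phi_\Delta$ by $s$ and $J_\Delta$ by $s^{d'}$. Hence $\Phi_\Delta^*(0)=0$ and $W(s)=W(1)s^{d'+l/2}$, where $d'+l/2=m-l/2$.

Conversely, let $W$ be a multiple of a power. By Proposition \ref{limit}(iii) as $s\to\infty$, the exponent is $(m+d')/2=d'+l/2$. The same estimate as $s\to0$ forces $\gamma_u^\infty=0$ for all $u\in\U'$, since each such $u$ lies in a reduced basis. Thus $\beta=0$. Proposition \ref{integral} gives $\delta_\Delta=0$, that is, $\inf\Phi_\Delta=0$.

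Let $Z_\Delta\subset\C^\Delta$ be the closure of the image of the monomial map $z\mapsto(\sqrt{c_{\Delta,u}}\,z^{\bar u})_{u\in\Delta}$ on $(\C^*)^{d'}$. It contains $0$, and
\[
W_\Delta(s)=\int_{\{\Phi_\Delta<s\}}\det\nabla^2\Phi_\Delta\,dw
\]
is a fixed multiple of the volume of $Z_\Delta$ in the ball of radius $\sqrt s$. We use the monotonicity formula for minimal varieties \cite[\S17]{Si}. It says that $W_\Delta(s)/s^{d'}$ is nondecreasing, and is constant only if the radial vector field is tangent to the regular part of $Z_\Delta$. Now
\[
\frac{W(s)}{s^{d'+l/2}}=\sum_\Delta\int_{\{|x|^2<2\}}\frac{W_\Delta\big(s(1-\frac12|x|^2)\big)}{s^{d'}}\,dx
\]
is constant, so every $W_\Delta(s)/s^{d'}$ is constant. Tangency of the radial field means that $\ip{\bar u}{\nu_\Delta}=1$ for some $\nu_\Delta$ and all $u\in\Delta$.
\end{proof}

\subsection{Sequences approximating a ray}

\begin{proof}[Proof of Theorem \ref{D}]
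Lemma \ref{freeze}(iii) with $E=0$ gives $\beta/N=\sum q_uu+o(\sum q_u)$. Since $\sigma$ is pointed, the $Nq_u$ are bounded. So no $u$ is large at either of the scales $r=1/N$ and $r=\log N/N$. At both scales $l=k$ and $\mathcal N_n=r^\kappa\sqrt{\det Q}$.

We first identify the cells. For a basis $I$ let $\nu_I$ be the linear form equal to $1$ on $I$, regarded as a vector. The point where $y_u=r$ for all $u\in I$ is $\rho''=(\log r)\nu_I+\text{const}$. There $y_u/r$ is a constant times $r^{\nu_I(u)-1}$. Thus $I$ is admissible exactly when $\nu_I\ge1$ on $\U$, that is, when $I$ lies in a compact facet $\Delta$. The cells are the sets $\U\cap\Delta$. We take $\rho''=(\log r)\nu_\Delta$ as base point, so that
\[
\Phi_\Delta(w)=\sum_{u\in\Delta}c_ue^{\ip uw},\qquad J_\Delta(w)=\sum_{I\subset\Delta}\frac{b_I}{\det Q}\prod_{u\in I}c_ue^{\ip uw}.
\]

For $r=1/N$, Proposition \ref{integral} shows that $W$ is given by \eqref{law} with these functions and the given $\beta$. It does not depend on the subsequence, so $N^{-\kappa}\Pi_{N,\alpha_N}$ has a finite positive limit. The criterion of Theorem \ref{C} reduces to $\beta=0$.

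Now let $r=\log N/N$. At this scale all $\gamma_u^\infty$ vanish, so the linear term in Proposition \ref{limit} is absent. Pass to a subsequence with $Nq_u\to g_u$. Then $\sum g_uu=\beta$. At the base point of $\Delta$ we have $y_u=c_ur^{\nu_\Delta(u)}$. Since $Nq_u\log(Nq_u)$ is bounded and $\log r\sim-\log N$,
\[
\frac{q_u}r\log\frac{q_u}{y_u}=\frac{Nq_u}{\log N}\big(\log q_u-\log c_u-\nu_\Delta(u)\log r\big)\longrightarrow g_u\big(\nu_\Delta(u)-1\big).
\]
Summing over $u$ gives $\delta_\Delta=\nu_\Delta(\beta)-\sum g_u$. By the homogeneity of $\Phi_\Delta$ and $J_\Delta$,
\[
\sqrt{\det Q}\;W(s)=\sum_\Delta a_\Delta(s-\delta_\Delta)_+^\kappa,\qquad
a_\Delta=\sqrt{\det Q}\int_{\{\frac12|x|^2+\Phi_\Delta<1\}}J_\Delta\,dx\,dw .
\]
By Proposition \ref{limit}(iii), $W(s)$ is positive for all $s>0$ and tends to $0$ with $s$. Hence $\min\delta_\Delta=0$, and therefore
\[
\delta_\Delta=\nu_\Delta(\beta)-\nu(\beta),
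\]
whatever the subsequence. By \eqref{basic}, $D_{N,\alpha_N}(t)=V(\alpha_N/N,s_Nr)$ with $s_N=\log(\Pi_{N,\alpha_N}/t)/\log N\to\kappa$. The formula for the tails follows.

For the Liouville measure, $\nabla\Phi_\Delta$ maps $\R^d$ diffeomorphically onto the interior of the cone over $\Delta$, and $\nu_\Delta(\nabla\Phi_\Delta)=\Phi_\Delta$. Thus
\[
\frac{\Gamma(\kappa+1)\,a_\Delta}{\sqrt{\det Q}}=\int e^{-\frac12|x|^2-\Phi_\Delta}\det\nabla^2\Phi_\Delta\,dx\,dw=(2\pi)^{k/2}\int_{\R_{\ge0}\Delta}e^{-\nu_\Delta(p)}\,dp .
\]
The last integral equals $d!\,\vol\conv(0,\Delta)$.
\end{proof}

\section{Examples}\label{examples}

In both examples $\lambda$ is the Liouville measure.

\begin{example}[The projective line]
Take $\mathcal O(1)$ with the Fubini--Study metric, and let $x=\mu\in[0,1]$. The weights $0$ and $1$ have the densities $(N+1)(1-x)^N$ and $N(N+1)x(1-x)^{N-1}$. Solving for the level $t$ gives
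\begin{align*}
ND_{N,0}(t)&=\log(N/t)+o(1),\\
ND_{N,1}(t)&=\log(N/t)+\log\log N+o(1).
\end{align*}
The tails are asymptotically equal, as Theorem \ref{D} requires. However, the tail of the tame sequence is eventually the smaller one.
\end{example}

\begin{example}[The singularity $z_0z_2=z_1^3$]
Let $P$ have a vertex at $\xi=0$ whose cone is generated by $u_0=(0,1)$ and $u_2=(3,-1)$. Then $\U=\{u_0,u_1,u_2\}$ with $u_1=(1,0)$. The compact facets are $[u_0,u_1]$ and $[u_1,u_2]$, each with $a_\Delta=\frac12$, and their linear forms take the values $1$ and $2$ on $u_0$. Theorem \ref{D} gives
\[
D_{N,0}(t)\sim4\Big(\frac{\log N}N\Big)^2,\qquad D_{N,u_0}(t)\sim\frac52\Big(\frac{\log N}N\Big)^2 .
\]
So at a singular point the leading constant can depend on the sequence, and not only on the ray.

Next let $\alpha=nu_1$, with $n\to\infty$ and $n=o(N)$. The distance of $\alpha$ from every facet of $NP$ tends to infinity. Lemma \ref{freeze}(iii), with $E=\R u_1$ and $E=0$, and the equation of the singularity give
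\[
q_{u_1}\sim n/N,\qquad q_{u_0}\sim q_{u_2}\sim\text{const}\cdot(n/N)^{3/2}.
\]
By Theorem \ref{A},
\[
\Pi_{N,\alpha}\asymp N^2\,n^{-1/2}\big(1+n^{3/2}N^{-1/2}\big)^{-1/2}.
\]
There is a transition at $n\asymp N^{1/3}$. If $n/N^{1/3}\to\infty$, then $l=2$ and the universal law holds with $\kappa=1$. If $n/N^{1/3}\to0$, then $l=1$, the cells are $\{u_0\}$ and $\{u_2\}$, and the universal law holds with $\kappa=\frac32$. In between, $Nq_{u_0}$ can tend to any $\gamma\in(0,\infty)$. Then $l=1$ and $\beta=0$, and there is one cell, with $\Phi(w)=2\gamma\cosh w$. Hence
\[
W(s)=2\int_{\{x^2<2s\}}\sqrt{\big(s-\tfrac12x^2\big)\big(s-\tfrac12x^2+4\gamma\big)}\;dx .
\]
This behaves like a fixed multiple of $\sqrt\gamma\,s$ as $s\to0$, and like a fixed multiple of $s^{3/2}$ as $s\to\infty$. Different values of $\gamma$ therefore give different limit laws.

On a smooth variety, by contrast, $\U$ is a lattice basis. There is then a single cell, with $\Phi=\sum e^{w_i}$ up to translation and a change of lattice basis, and only countably many laws occur.
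\end{example}

\end{document}
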